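\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\head}{\operatorname{\mathsf{h}}}
\newcommand{\tail}{\operatorname{\mathsf{t}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wt}{\operatorname{wt}}

\title{Cellular resolutions of noncommutative toric algebras from regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

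\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Craw and Quintero V\'elez that the toric cell complex encodes the minimal projective bimodule resolution of an abelian skew group algebra or an algebraically consistent dimer model algebra. The dimer case follows from a general criterion: the standard bimodule complex of a superpotential algebra is exact whenever the algebra is torsion-free over a central polynomial ring in two variables. Two independent cycles on the torus supply the variables.
\end{abstract}

\maketitle

\section{Introduction}
Bayer--Sturmfels~\cite{BS} showed that a free resolution of a monomial module can be read off from a suitable labelled cell complex. Craw--Quintero V\'elez~\cite{CQV} carried this idea over to two classes of noncommutative algebras: skew group algebras of finite abelian subgroups of $\SL(n,\kk)$, and algebras of algebraically consistent dimer models. We give a short, self-contained proof of their main theorem.

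To state it, present such an algebra $A$ by a quiver $Q$ with relations. Its \emph{toric cell complex} $\Delta$ has dimension $n$, where $n=3$ for a dimer model. Every cell $\eta$ has a head and a tail in $Q_0$, and every facet $\eta'$ of $\eta$ determines left and right derivatives $\overleftarrow{\partial}_{\!\eta'}\eta$ and $\overrightarrow{\partial}_{\!\eta'}\eta$ in $A$. An incidence function $\varepsilon$ on $\Delta$ then gives a sequence of bimodules
\begin{equation}\label{eqn:complex}
0\longrightarrow P_n\xrightarrow{\ d_n\ }\cdots\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }P_0\xrightarrow{\ \mu\ }A\longrightarrow 0,
\qquad P_k=\bigoplus_{\eta\in\Delta_k}Ae_{\head(\eta)}\otimes[\eta]\otimes e_{\tail(\eta)}A,
\end{equation}
in which each $P_k$ is projective, $\mu$ is multiplication, and
\begin{equation}\label{eqn:differential}
d_k[\eta]=\sum_{\eta'\text{ a facet of }\eta}\varepsilon(\eta,\eta')\,\overleftarrow{\partial}_{\!\eta'}\eta\otimes[\eta']\otimes\overrightarrow{\partial}_{\!\eta'}\eta .
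\end{equation}
The following is \cite[Theorem~1.2]{CQV}. We prove it as Theorems~\ref{thm:McKay} and~\ref{thm:dimer}.

\begin{theorem}[Craw--Quintero V\'elez]\label{thm:main}
If $A$ is an abelian skew group algebra or an algebraically consistent dimer model algebra, then for every incidence function on $\Delta$ the sequence \eqref{eqn:complex} is the minimal projective bimodule resolution of $A$.
\end{theorem}

The proof in \cite{CQV} identifies \eqref{eqn:complex} with a complex already known to be exact. For a skew group algebra this is the bimodule Koszul resolution. The substantial case is that of a dimer model, where exactness is a theorem of Broomhead~\cite[Chapter~7]{Broomhead}. He uses a grading to pass to a complex of one-sided modules, and analyses that complex with the toric description of $A$. Mozgovoy--Reineke~\cite{MR} obtain exactness from cancellation and a second consistency condition. Davison~\cite{Davison} removes the second condition: he resolves the vertex simples one degree at a time, by a winding argument in the universal cover, and returns to bimodules by comparing Euler characteristics. The reduction to one-sided modules is also used by Berggren--Serhiyenko~\cite{BerggrenSerhiyenko} for surfaces with boundary.

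We replace all of this by the following criterion, which does not mention dimer models.

\begin{theorem}\label{thm:criterion}
Let $A$ be the superpotential algebra of a finite quiver with any superpotential. If $A$ is torsion-free over a central polynomial subalgebra $\kk[z_1,z_2]$, then its standard complex, defined by \eqref{eqn:standard}, is exact.
\end{theorem}

Ginzburg~\cite[\S1.6, \S5.1]{Ginzburg} observed that the standard complex is self-dual, so that its only possible homology groups are the bimodule groups $\Hom(A,A\otimes A)$ and $\Ext^1(A,A\otimes A)$. The step we add is that the two elements $z_j\otimes1-1\otimes z_j$ annihilate $A$ and form a regular sequence on $A\otimes A$. Both groups then vanish by the classical argument of Rees \cite[\S1.2]{BH}. To our knowledge this step has not been taken before. For a dimer model, the hypothesis follows directly from the definition of algebraic consistency. Exactness is thus proved without one-sided complexes, degree-by-degree analysis, perfect matchings or the universal cover.

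In the skew group case the simplification is more modest. There \eqref{eqn:complex} is a direct sum of Koszul complexes of a regular sequence in a polynomial ring, so the theory of Koszul algebras is not needed. We take only definitions from \cite{CQV}, and we prove everything we use beyond elementary homological algebra, including Ginzburg's observation.

Section~\ref{sec:cells} deals with signs and minimality. Section~\ref{sec:superpotential} proves Theorem~\ref{thm:criterion}. Sections~\ref{sec:McKay} and~\ref{sec:dimers} describe $\Delta$ and prove Theorem~\ref{thm:main} for skew group algebras and dimer models respectively.

\medskip
\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed, and unadorned tensor products are over $\kk$. Paths compose from right to left, and $e_i$ is the trivial path at the vertex $i$. The functors $\Hom$ and $\Ext$ are taken over $A^e=A\otimes A^{\mathrm{op}}$. We abbreviate $x\otimes[\eta]\otimes y$ to $x[\eta]y$.

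\section{Cells and incidence functions}\label{sec:cells}
This section explains the ingredients of \eqref{eqn:differential} and shows that the choice of signs is immaterial. The cells themselves are listed in Sections~\ref{sec:McKay} and~\ref{sec:dimers}.

The $0$-cells and $1$-cells of $\Delta$ are the vertices and arrows of $Q$. We regard a $k$-cell $\eta$ as a $k$-ball whose boundary is subdivided into copies of cells of lower dimension, the \emph{faces} of $\eta$. Different copies of the same cell count as different faces. This convention is needed already for a polynomial ring, where the two ends of an edge are the same $0$-cell. A \emph{facet} is a face of codimension one.

In each of our balls the arrows run from a unique source $\tail(\eta)$ to a unique sink $\head(\eta)$. For every facet $\eta'$, the ball contains a unique path from $\head(\eta')$ to $\head(\eta)$ and a unique path from $\tail(\eta)$ to $\tail(\eta')$. Their classes in $A$ are $\overleftarrow{\partial}_{\!\eta'}\eta$ and $\overrightarrow{\partial}_{\!\eta'}\eta$ respectively. All paths from source to sink are equal in $A$. Giving $[\eta]$ their degree makes \eqref{eqn:complex} homogeneous for any grading of $A$ defined by degrees on arrows.

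\begin{definition}
An \emph{incidence function} assigns a sign $\varepsilon(\eta,\eta')=\pm1$ to each facet $\eta'$ of each cell $\eta$ of positive dimension, in such a way that the two ends of a $1$-cell have opposite signs and
\begin{equation}\label{eqn:signs}
\varepsilon(\eta,\eta_1')\,\varepsilon(\eta_1',\eta'')+\varepsilon(\eta,\eta_2')\,\varepsilon(\eta_2',\eta'')=0
\end{equation}
whenever $\eta_1',\eta_2'$ are the facets of $\eta$ on the two sides of a face $\eta''$ of codimension two.
\end{definition}

The usual uniqueness argument for incidence functions (compare \cite[Theorem~6.2.2]{BH}) applies here.

\begin{lemma}\label{lem:signs}
Any two incidence functions define isomorphic sequences \eqref{eqn:complex}.
\end{lemma}
\begin{proof}
Replacing a generator $[\eta]$ of positive dimension by $-[\eta]$ reverses all signs involving $\eta$, and this yields another incidence function. Suppose that $\varepsilon$ and $\varepsilon'$ agree on the facets of all cells of dimension less than $k$, and let $\eta$ be a $k$-cell. The ratio $\varepsilon'(\eta,\eta')/\varepsilon(\eta,\eta')$ is the same for the two ends of $\eta$ if $k=1$, and for any two adjacent facets if $k\geq2$, by \eqref{eqn:signs}. It is therefore independent of $\eta'$. Replace $[\eta]$ by $-[\eta]$ whenever this ratio is $-1$, and continue by induction on $k$.
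\end{proof}

Let $J\subset A$ be the ideal generated by the arrows. A projective bimodule resolution is \emph{minimal} if $d_k(P_k)\subseteq JP_{k-1}+P_{k-1}J$ for all $k\geq1$. For \eqref{eqn:complex} this holds as soon as one of the two derivatives at each facet is a path of positive length.

\section{Exactness for superpotential algebras}\label{sec:superpotential}
This section proves Theorem~\ref{thm:criterion}. The two lemmas are known, see \cite[\S1]{BK} and \cite[\S1.6, \S5.1]{Ginzburg} respectively. The key step is Proposition~\ref{prop:vanishing}.

\subsection{The standard complex}
Let $Q$ be a finite quiver and let $W$ be a \emph{superpotential}, that is, a linear combination of nontrivial cycles taken up to rotation. Cutting an occurrence of an arrow $a$ out of a cycle leaves a path from $\head(a)$ to $\tail(a)$. Summing these paths over all occurrences of $a$ in $W$, with their coefficients, gives $\partial_aW$. The \emph{superpotential algebra} is $A=\kk Q/(\partial_aW\mid a\in Q_1)$.

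Put $\Delta_0=Q_0$, $\Delta_1=Q_1$, $\Delta_2=\{a^*\mid a\in Q_1\}$ and $\Delta_3=\{i^*\mid i\in Q_0\}$. A vertex is its own head and tail, and $*$ is an involution that interchanges head and tail. Define $P_0,\dots,P_3$ as in \eqref{eqn:complex}, and let $D\colon\kk Q\to P_1$ be the derivation given by
\[
D(e_i)=0,\qquad D(a_l\cdots a_1)=\sum_{j=1}^l a_l\cdots a_{j+1}\,[a_j]\,a_{j-1}\cdots a_1 .
\]
The \emph{standard complex} is the sequence \eqref{eqn:complex} with $n=3$ and maps
\begin{equation}\label{eqn:standard}
d_1[a]=[\head(a)]a-a[\tail(a)],\qquad
d_2[a^*]=D(\partial_aW),\qquad
d_3[i^*]=\sum_{\tail(a)=i}[a^*]a-\sum_{\head(b)=i}b[b^*].
\end{equation}

\begin{lemma}\label{lem:presentation}
The sequence $P_2\to P_1\to P_0\to A\to0$ is exact.
\end{lemma}
\begin{proof}
The cokernel of $d_1$ is $A\otimes_AA=A$. For a path $p$ the sum $d_1D(p)$ telescopes to $[\head(p)]p-p[\tail(p)]$, so $d_1d_2=0$. For $r=\partial_aW$ we have $D(prq)=pD(r)q\in\im d_2$, so $D$ induces a derivation $A\to P_1/\im d_2$. The linear map $P_0\to P_1/\im d_2$ defined by $x[i]y\mapsto xD(y)$ sends $d_1(x[a]y)$ to $xD(ay)-xaD(y)=x[a]y$. Hence $d_1$ is injective on $P_1/\im d_2$.
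\end{proof}

Let $E$ denote $A\otimes A$ with the bimodule structure $p(x\otimes y)q=px\otimes yq$.

\begin{lemma}\label{lem:duality}
We have $d_2d_3=0$, $\ \ker d_3\cong\Hom(A,E)$ and $\ker d_2/\im d_3\cong\Ext^1(A,E)$.
\end{lemma}
\begin{proof}
Identify $\Hom(P_k,E)$ with $P_{3-k}$ as follows: the map that sends $[\eta]$ to $x\otimes y\in e_{\head(\eta)}A\otimes Ae_{\tail(\eta)}$ and kills the other generators corresponds to $y[\eta^*]x$. Write $d^\vee=\Hom(d,E)$. Under this identification, a term $p[\eta]q$ of $d[\xi]$ contributes the term $q[\xi^*]p$ to $d^\vee[\eta^*]$.

This rule gives $d_1^\vee=-d_3$ at once. A term $p[b]q$ of $d_2[a^*]$ comes from reading a cycle of $W$ as $apbq$. Reading the same cycle as $bqap$ gives the term $q[a]p$ of $d_2[b^*]$ with the same coefficient, so $d_2^\vee=d_2$. Up to a sign, $0\to P_3\to P_2\to P_1$ is therefore the complex
\[
0\longrightarrow\Hom(P_0,E)\longrightarrow\Hom(P_1,E)\longrightarrow\Hom(P_2,E),
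\]
which computes $\Hom(A,E)$ and $\Ext^1(A,E)$ by Lemma~\ref{lem:presentation}.
\end{proof}

\subsection{A regular sequence}
The next statement holds for every $\kk$-algebra.

\begin{proposition}\label{prop:vanishing}
If $A$ is torsion-free over a central polynomial subalgebra $C=\kk[z_1,z_2]$, then $\Hom(A,E)=\Ext^1(A,E)=0$.
\end{proposition}
\begin{proof}
The element $\delta_j=z_j\otimes1-1\otimes z_j$ is central in $A^e$ and annihilates $A$. Put $R_1=\kk$ and $R_2=\kk[z_1]$, so that
\[
E=A\otimes_{R_1}A\qquad\text{and}\qquad E/\delta_1E=A\otimes_{R_2}A .
\]
We claim that $\delta_j$ acts injectively on $A\otimes_{R_j}A$ for $j=1,2$. Let $K$ be the fraction field of $C$. By hypothesis, $A$ embeds in the $K$-vector space $V=K\otimes_CA$. Both $A$ and $V$ are torsion-free, hence flat, over the principal ideal domain $R_j$. Thus $A\otimes_{R_j}A$ embeds in $V\otimes_{R_j}V$, which is a direct sum of copies of $K\otimes_{R_j}K$. This last ring is a localisation of the polynomial ring $C\otimes_{R_j}C$, in which $\delta_j$ is nonzero. The claim follows.

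The image of any bimodule map from $A$ is annihilated by $\delta_1$ and $\delta_2$, so the claim gives $\Hom(A,E)=\Hom(A,E/\delta_1E)=0$. The short exact sequence $0\to E\xrightarrow{\delta_1}E\to E/\delta_1E\to0$ now shows that $\delta_1$ acts injectively on $\Ext^1(A,E)$. It also acts as zero, because it annihilates $A$. Hence $\Ext^1(A,E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:presentation} gives exactness at $A$, $P_0$ and $P_1$. Lemma~\ref{lem:duality} and Proposition~\ref{prop:vanishing} give exactness at $P_2$ and $P_3$.
\end{proof}

\begin{remark}
One central variable is not enough. For the quiver with one loop and $W=0$ we have $A=\kk[z]$ and $d_2=0$, and the homology at $P_2$ is a copy of $A$.
\end{remark}

\section{Abelian skew group algebras}\label{sec:McKay}
This section proves Theorem~\ref{thm:main} for $A=S*G$, where $S=\kk[x_1,\dots,x_n]$ and $G\subset\SL(n,\kk)$ is a finite abelian group. As in \cite[\S4.1]{CQV}, the order of $G$ is invertible in $\kk$ and $G$ acts diagonally.

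\subsection{The toric cell complex}
Identify the character group of $G$ with a quotient $\ZZ^n/M$, so that the $i$th basis vector $\chi_i$ represents the character of $x_i$. The primitive idempotents $e_\rho$ of $\kk G$ are indexed by $\rho\in\ZZ^n/M$, and
\[
A=\bigoplus_\rho Se_\rho,\qquad x_ie_\rho=e_{\rho+\chi_i}x_i .
\]
The elements $x_ie_\rho$ are the arrows of the McKay quiver $Q$. The complex $\Delta$ is the quotient by $M$ of the tiling of $\RR^n$ by unit cubes \cite[Definition~4.4]{CQV}. A $k$-cell is thus a pair $(\rho,I)$, where $\rho$ is its tail and $I=\{i_1<\dots<i_k\}$ lists the directions of its edges. Each $i\in I$ gives two opposite facets $(\rho+\chi_i,I\setminus i)$ and $(\rho,I\setminus i)$. The signs in the usual boundary formula for a cube form an incidence function, and for this choice \eqref{eqn:differential} reads
\begin{equation}\label{eqn:cube}
d_k[\rho,I]=\sum_{\nu=1}^k(-1)^{\nu-1}\Big([\rho+\chi_{i_\nu},I\setminus i_\nu]\,x_{i_\nu}-x_{i_\nu}[\rho,I\setminus i_\nu]\Big).
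\end{equation}

\subsection{The cellular resolution}
Once the idempotent on the far right is fixed, the group plays no further role.

\begin{theorem}\label{thm:McKay}
For every incidence function, \eqref{eqn:complex} is the minimal projective bimodule resolution of $S*G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:signs} we may use \eqref{eqn:cube}. It suffices to prove exactness after multiplying on the right by each idempotent $e_\tau$. The space $P_ke_\tau$ has as a basis the elements $x^u[\tau+v,I]x^ve_\tau$ with $u,v\in\NN^n$ and $|I|=k$. Forgetting the redundant index $\tau+v$ identifies $P_ke_\tau$ with $S\otimes\bigwedge^k\kk^n\otimes S$, while $Ae_\tau\cong S$. By \eqref{eqn:cube}, the sequence $P_\bullet e_\tau$ becomes the tensor product of the $n$ two-term complexes
\[
\kk[x_i]\otimes\kk[x_i]\xrightarrow{\ 1\otimes x_i-x_i\otimes1\ }\kk[x_i]\otimes\kk[x_i].
\]
The $i$th of these resolves $\kk[x_i]$ via multiplication, so their tensor product resolves $S$ by the K\"unneth formula. Every term of \eqref{eqn:cube} contains an arrow, so the resolution is minimal.
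\end{proof}

\section{Algebraically consistent dimer models}\label{sec:dimers}
This section checks that an algebraically consistent dimer model satisfies the hypothesis of Theorem~\ref{thm:criterion}, and that its toric cell complex produces the standard complex.

\subsection{Two central elements}
The quiver $Q$ of a dimer model is the $1$-skeleton of a cell decomposition of the real two-torus in which every face is bounded by an oriented cycle, a \emph{face cycle}. Faces are white or black according to the orientation of this cycle, and each arrow lies on one face of each colour. Face cycles have length at least three. This is part of the definition in \cite{Bocklandt} and is implicit in \cite{CQV}; minimality fails without it.

The superpotential $W$ is the sum of the white face cycles minus the sum of the black ones, and $A$ is its superpotential algebra. Thus $\partial_aW=p_a^+-p_a^-$, where $ap_a^+$ and $ap_a^-$ are the white and black face cycles through $a$.

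Algebraic consistency is due to Broomhead \cite[Chapter~5]{Broomhead}, and we follow the formulation in \cite[\S8]{Bocklandt}. Let $\Lambda$ be the quotient of $\ZZ^{Q_1}$ by all differences of two face boundaries, and let $\wt\colon\ZZ^{Q_1}\to\Lambda$ be the quotient map. Let $B\subseteq\Mat_{Q_0}(\kk[\Lambda])$ be the subalgebra whose $(j,i)$ entry is spanned by the monomials $x^{\wt(v)}$, where $v\in\NN^{Q_1}$ is a $1$-chain with boundary $j-i$. There is a homomorphism $A\to B$ that sends a path $p$ to $x^{\wt(p)}$ in position $(\head(p),\tail(p))$. The dimer model is \emph{algebraically consistent} if this map is an isomorphism.

\begin{lemma}\label{lem:central}
The algebra of an algebraically consistent dimer model is torsion-free over a central polynomial subalgebra $\kk[z_1,z_2]$.
\end{lemma}
\begin{proof}
Choose two closed walks in $Q$ whose classes form a basis of the first homology of the torus. Replacing each backward step along an arrow $a$ by the homotopic path $p_a^+$ turns them into oriented cycles $c_1,c_2$. A cycle has boundary zero, so the scalar matrices $z_j=x^{\wt(c_j)}\cdot\mathrm{Id}$ are central elements of $B$. No nontrivial integer combination of $c_1$ and $c_2$ is a boundary, so $\wt(c_1)$ and $\wt(c_2)$ form a basis of a subgroup $\ZZ^2\subseteq\Lambda$. A group algebra is free over the group algebra of any subgroup, so $\Mat_{Q_0}(\kk[\Lambda])$ is free over the Laurent polynomial ring $\kk[z_1^{\pm1},z_2^{\pm1}]$. Its subalgebra $B\cong A$ is therefore torsion-free over $\kk[z_1,z_2]$.
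\end{proof}

\subsection{The toric cell complex}
Besides the vertices and arrows of $Q$, the complex $\Delta$ has one $2$-cell $a^*$ for each arrow $a$ and one $3$-cell $i^*$ for each vertex $i$.

The cell $a^*$ is a disc bounded by the two paths $p_a^+$ and $p_a^-$. Its facets are the arrows of these paths. The left and right derivatives at such an arrow are the parts of the path that follow it and precede it.

To describe $i^*$, take the face cycles based at $i$, one for each corner at $i$, and draw them in cyclic order as meridians from the south pole to the north pole of a sphere. Neighbouring meridians have opposite colours, and they alternately share a first arrow $a$ or a last arrow $b$. Merge the two copies of each such shared arrow. The region that remains between the two meridians is a copy of $a^*$ or $b^*$ respectively. The cell $i^*$ is the ball bounded by this sphere, so it has two kinds of facet:
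\begin{itemize}
\item an \emph{upper} facet $a^*$ for each arrow with $\tail(a)=i$, with left derivative $e_i$ and right derivative $a$;
\item a \emph{lower} facet $b^*$ for each arrow with $\head(b)=i$, with left derivative $b$ and right derivative $e_i$.
\end{itemize}

\begin{remark}
In \cite[Definition~5.14]{CQV} these cells are realised as subsets of a three-torus, where they may degenerate or overlap. The $2$-cell is swept out by segments joining $p_a^+$ to $p_a^-$, and the $3$-cell by polygons whose vertices travel along the \emph{anticanonical} cycles at $i$. The sequence \eqref{eqn:complex} depends only on the facets, so to compare the two descriptions we need only see that anticanonical cycles are face cycles.

In the setting of that definition, arrows carry nonzero labels in $\NN^d$, and two paths with the same ends are equal in $A$ exactly when their labels agree. The labels of the cycles at any vertex are the lattice points of a three-dimensional cone whose facets are cut out by the $d$ coordinates. Anticanonical means having the label $(1,\dots,1)$ of the face cycles. Each facet of the cone contains a nonzero lattice point, so the nontrivial cycles at a vertex cannot all begin with the same arrow. Hence at least two arrows leave each vertex, and two consecutive arrows form at most one corner. As $p_a^\pm$ has length at least two, the only face cycles containing it are $ap_a^\pm$ and $p_a^\pm a$. Applying a relation to a face cycle therefore gives a face cycle, so every anticanonical cycle is a face cycle. The labels are not used outside this remark.
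\end{remark}

\begin{lemma}\label{lem:dimersigns}
There is an incidence function on $\Delta$ for which \eqref{eqn:complex} is the standard complex.
\end{lemma}
\begin{proof}
Give the sign $+1$ to the head of an arrow, to the arrows of $p_a^+$ in $a^*$, and to the upper facets of $i^*$. Give the sign $-1$ to all other facets. Then \eqref{eqn:differential} is precisely \eqref{eqn:standard}, and it remains to check \eqref{eqn:signs}.

For $a^*$ it holds because the signs orient the boundary circle. In $i^*$, an unmerged edge separates an upper facet from a lower one, and it has the same sign in both, determined by the colour of its meridian. A merged edge separates two facets of the same kind, and it has opposite signs in them because its two meridians have opposite colours. In either case \eqref{eqn:signs} holds.
\end{proof}

\subsection{The cellular resolution}
The next result completes the proof of Theorem~\ref{thm:main}.

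\begin{theorem}\label{thm:dimer}
Let $A$ be the algebra of an algebraically consistent dimer model. For every incidence function, \eqref{eqn:complex} is the minimal projective bimodule resolution of $A$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:signs} and~\ref{lem:dimersigns}, the sequence \eqref{eqn:complex} is isomorphic to the standard complex. This is exact by Lemma~\ref{lem:central} and Theorem~\ref{thm:criterion}. The paths $p_a^\pm$ have length at least two, so every term in \eqref{eqn:standard} has a path of positive length on one side. Hence the resolution is minimal.
\end{proof}

\end{document}
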